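\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\rp}{+_{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title[On Lev's generalized Erd\H os--Heilbronn conjecture]{On restricted sumsets and Lev's generalization of the Erd\H os--Heilbronn conjecture in $\Zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P70, 11B13, 05C25}

\begin{document}

\begin{abstract}
Lev conjectured in 2000 that if $A,B\subseteq\Zp$ satisfy $|A|+|B|\le p$, with $p$ prime, and $R\subseteq A\times B$ is a matching, then the pairs $(a,b)\notin R$ have at least $|A|+|B|-3$ distinct sums. Ouyang proved this for $|A|+|B|\le(1-\varepsilon)p$ and $p$ large in terms of $\varepsilon$. We prove it for $|A|+|B|\le p-K\log p$, where $K$ is an absolute constant, and we show that this range is best possible apart from the value of $K$. In particular, the conjecture as stated is false, and it fails for every prime $p\ge109$. We also prove a version for relations of any maximum degree $D$. As an application, we show that if $|A|+|B|>|G|$ in a finite abelian group $G$, then such a relation can suppress only $O(D\log(2|G|/D))$ sums. This order of magnitude is attained in $\Zp$ for every $D\le p$. For matchings, the earlier bound was of order $\sqrt{|G|}$.
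\end{abstract}

\maketitle

\section{Introduction}

Given subsets $A,B$ of an abelian group $G$ and a set $R\subseteq A\times B$ of forbidden pairs, we write
\[
A\rp B=\{a+b:\;(a,b)\in(A\times B)\setminus R\}.
\]
We say that $R$ has \emph{degree at most $D$} if no element of $A$ is the first coordinate, and no element of $B$ the second coordinate, of more than $D$ pairs in $R$. When $D=1$ we call $R$ a \emph{matching}. We write $\overline X$ for $G\setminus X$ and $2X$ for $X+X$. Logarithms are in base $2$ unless another base is shown.

How much can a sumset shrink when few pairs are forbidden? For finite nonempty sets of integers this is easy to answer. The pairs that involve $\min A$ or $\max B$ have $|A|+|B|-1$ distinct sums, and a matching contains at most two of these pairs, so $|A\rp B|\ge|A|+|B|-3$. This argument is not available in $\Zp$. For the matching $a=b$, the analogous bound was conjectured by Erd\H os and Heilbronn. It was proved by Dias da Silva and Hamidoune \cite{DH} for $A=B$, and by Alon, Nathanson and Ruzsa \cite{ANR} in general.

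\begin{theorem}\label{thm:EH}
If $p$ is prime and $A,B\subseteq\Zp$ are nonempty, then there are at least $\min\{p,\,|A|+|B|-3\}$ sums $a+b$ with $a\in A$, $b\in B$ and $a\ne b$.
\end{theorem}

Both proofs are algebraic and depend on the form of the restriction. Lev \cite{Lev} proposed that essentially the same bound holds for every matching.

\begin{conjecture}[Lev]\label{conj}
Let $p$ be prime, let $A,B\subseteq\Zp$ be nonempty, and let $R\subseteq A\times B$ be a matching. Then
\[
|A\rp B|\ge
\begin{cases}
|A|+|B|-3&\text{if }|A|+|B|\le p,\\
p-3&\text{if }|A|+|B|=p+1,\\
p-2&\text{if }|A|+|B|\ge p+2.
\end{cases}
\]
\end{conjecture}

\noindent The conjecture is usually stated for matchings that cover the smaller set. This is equivalent, as any matching extends to one of that kind.

Lev himself proved estimates for arbitrary relations, in which the loss relative to the Cauchy--Davenport bound is of order $\sqrt{|R|}$ \cite{Lev}. Bollob\'as, Leader and Tiba \cite{BLT} obtained the conjectured bound when $A=B$ is large and $2|A|\le(1-\varepsilon)p$. The strongest result so far is due to Ouyang \cite{Ou}, who proved it for all $A,B$ with $|A|+|B|\le(1-\varepsilon)p$, provided $p$ is large in terms of $\varepsilon$. Ouyang also gave examples with $|A|+|B|=\frac{12}{11}p-O(1)$ and three missing sums. These refute the third line of Conjecture \ref{conj}, but leave open the first two.

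Our two main results settle the conjecture, and determine up to a constant factor how close to $p$ its first line remains valid.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. If $p$ is prime, $A,B\subseteq\Zp$ are nonempty and $R\subseteq A\times B$ is a matching, then
\[
|A\rp B|\ge\min\{|A|+|B|-3,\;p-K\log p\}.
\]
In particular, Conjecture \ref{conj} holds whenever $|A|+|B|\le p-K\log p$.
\end{theorem}

\begin{theorem}\label{thm:counter}
The first line of Conjecture \ref{conj} fails for every prime $p\ge109$, and the second for every prime $p\ge137$. Moreover, for every prime $p$ and every integer $s$ with $p-\lfloor\log_9p\rfloor+3\le s\le p$, there are nonempty sets $A,B\subseteq\Zp$ and a matching $R$ with $|A|+|B|=s$ and $|A\rp B|\le s-4$.
\end{theorem}

The examples in Theorem \ref{thm:counter} are obtained by transferring to $\Zp$ a construction of Garc\'ia-Marco and Knauer \cite{GK}, made for a problem about Cayley graphs of dihedral groups. Most of our work goes into Theorem \ref{thm:main}. The constant $K$ that we obtain is effective but very large, so that theorem says nothing for small primes, and we do not determine the best coefficient of $\log p$.

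Theorem \ref{thm:main} has the following extension to relations of larger degree.

\begin{theorem}\label{thm:degD}
There is an absolute constant $K$ with the following property. Let $p$ be prime, let $D\ge1$ be an integer, let $A,B\subseteq\Zp$ satisfy $|A|,|B|\ge3D$, and let $R\subseteq A\times B$ have degree at most $D$. Then
\[
|A\rp B|\ge\min\{|A|+|B|-2D-1,\;p-KD\log(2p/D)\}.
\]
\end{theorem}

\noindent The bound $|A|+|B|-2D-1$ is attained by intervals. It was proved in \cite{Ou} for $|A|+|B|\le(1-\varepsilon)p$, when $p$ or $|A|$ is large in terms of $\varepsilon$ and $D$.

Our strategy comes from the work of Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{CGG} on the $3k-4$ conjecture. Their idea is that, even at high density, it is enough to lift a large \emph{part} of a sumset to $\Z$. The complement of the sumset then acts as a third summand, through the inclusion $-B+\overline{A+B}\subseteq\overline A$, and confines all the remaining elements to short progressions. We apply this idea to the set $C=\overline{A\rp B}$, whose elements may now have many representations $a+b$. The main new ingredient is Lemma \ref{lem:heavy}, which shows that only $O(D\log p)$ elements of $C$ can be heavily represented. This is the source of the logarithm.

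The same lemma applies beyond the range $|A|+|B|\le p$, and in any finite abelian group $G$. Let
\begin{equation}\label{eq:mu}
\mu_D(G)=\max\big\{|\overline{A\rp B}|:\;A,B\subseteq G,\ |A|+|B|>|G|,\ R\text{ of degree at most }D\big\}.
\end{equation}
Conjecture \ref{conj} would give $\mu_1(\Zp)\le3$, and Lev \cite{Lev} proved that $\mu_1(G)=O(\sqrt{|G|})$. We find the true order of magnitude in $\Zp$.

\begin{theorem}\label{thm:mu}
For every finite abelian group $G$ and every integer $D\in[1,|G|]$, we have $\mu_D(G)\le500\,D\log(2|G|/D)$. For every prime $p$ and every integer $D\in[1,p]$, we have $\mu_D(\Zp)\ge D\,(1+\lfloor\log_9(p/D)\rfloor)$.
\end{theorem}

Our last application returns to the setting of \cite{GK}. The \emph{Haar graph} of $C\subseteq G$ is the bipartite graph on two copies of $G$ in which $x$ and $y$ are adjacent when $x+y\in C$. Garc\'ia-Marco and Knauer found Haar graphs of degree $k+1$ over $\Z/3^k\Z$ in which more than half of the vertices induce a matching. Thus Huang's theorem on the hypercube \cite{Hu} has no analogue for these graphs in terms of the degree alone. We show that any such example must be exponentially large.

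\begin{corollary}\label{cor:graph}
Let $G$ be an abelian group of order $n$. In a Haar graph or a Cayley graph of degree $d\ge1$ over $G$, every set of more than half of the vertices induces a subgraph of maximum degree at least $d/(500\log(4n/d))$.
\end{corollary}

In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:degD}. Section \ref{sec:missing} concerns missing sums. The construction, which gives Theorem \ref{thm:counter} and the lower bound in Theorem \ref{thm:mu}, is in Subsection \ref{sub:lower}. The upper bound is proved in Subsection \ref{sub:upper}, and Corollary \ref{cor:graph} in Subsection \ref{sub:graphs}.

\section{Lev's bound in $\Zp$ outside a logarithmic range}\label{sec:main}

We shall deduce Theorems \ref{thm:main} and \ref{thm:degD} from a structural result. For nonzero $g\in\Zp$, let $\ell_g(X)$ be the least size of an arithmetic progression with difference $g$ that contains $X$. Following \cite{CGG}, we call $A+B$ \emph{rectifiable} if $\ell_g(A)+\ell_g(B)\le p+1$ for some $g$. An \emph{interval} is a progression with difference $1$.

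\begin{theorem}\label{thm:rect}
There are absolute constants $\delta,K>0$ with the following property. Let $p$ be prime, let $D\ge1$ be an integer, let $A,B\subseteq\Zp$ satisfy $|A|,|B|\ge3D$, let $R\subseteq A\times B$ have degree at most $D$, and put $C=\overline{A\rp B}$. Suppose
\[
|A\rp B|\le|A|+|B|+\delta\min\{|A|,|B|,|C|\}\quad\text{and}\quad|C|\ge KD\log(2p/D).
\]
Then $A+B$ is rectifiable.
\end{theorem}

The proof uses three known results on unrestricted sumsets. The first is \cite[Theorem 1.3]{CGG}, with its constant rounded down. The second is Grynkiewicz's extension of that work to distinct summands \cite[Theorem 1.3]{Gr}. The third is a qualitative form of the diameter bound of Green and Ruzsa \cite{GR}. In all three, $p$ is prime.

\begin{theorem}\label{thm:CGG}
Let $T\subseteq\Zp$ be nonempty, with $|2T|\le2.13|T|-3$ and $|2T|\le\frac34p$. Then there are progressions $P\supseteq T$ and $P'\subseteq2T$ with a common difference such that $|P|\le|2T|-|T|+1$ and $|P'|\ge2|T|-1$.
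\end{theorem}

\begin{theorem}\label{thm:Gr}
Let $X,Y\subseteq\Zp$ be nonempty, with $X+Y\ne\Zp$ and $|X+Y|=|X|+|Y|+r$. Suppose $r+3\le0.0527\min\{|X|,|Y|\}$ and $|X+Y|\le p-9(r+3)$. Then there is a nonzero $g$ such that $\ell_g(W)\le|W|+r+1$ for each $W\in\{X,\,Y,\,\overline{X+Y}\}$.
\end{theorem}

\begin{theorem}\label{thm:GR}
For each $\kappa\ge1$ there is $\alpha(\kappa)>0$ such that every $X\subseteq\Zp$ with $|2X|\le\kappa|X|$ and $|X|\le\alpha(\kappa)p$ lies in a progression of size at most $p/2$.
\end{theorem}

For subsets $X,Y$ of a finite abelian group $G$ and $t,u\in G$, let
\[
s_X(t)=|(X+t)\setminus X|=\tfrac12|(X+t)\,\triangle\,X|\quad\text{and}\quad\nu_{X,Y}(u)=|X\cap(u-Y)|.
\]
Thus $\nu_{X,Y}(u)$ counts the representations of $u$ in $X+Y$. We have $s_X(-t)=s_X(t)$ and $s_X(t+u)\le s_X(t)+s_X(u)$. The symmetric difference of $X-u$ and $-\overline Y$ has size $|G|-|X|-|Y|+2\nu_{X,Y}(u)$. By the triangle inequality, and by symmetry in $X$ and $Y$, it follows that for all $u,v\in G$ we have
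\begin{equation}\label{eq:dual}
\max\{s_X(u-v),\,s_Y(u-v)\}\le|G|-|X|-|Y|+\nu_{X,Y}(u)+\nu_{X,Y}(v).
\end{equation}

We begin with the lemma on heavily represented sums. The idea is that the set of representations of a missing sum $c$ is almost invariant under most differences of less popular missing sums, but not under differences involving $c$ itself. Hence a suitable sample of missing sums has distinct subset sums.

\begin{lemma}\label{lem:heavy}
Let $G$ be an abelian group of order $n$, let $\gamma\ge0$ and $D\ge1$ be integers, let $A,B\subseteq G$, and let $R\subseteq A\times B$ have degree at most $D$. Let $H\subseteq\overline{A\rp B}$ be nonempty, and suppose that
\[
\nu_{A,B}(c)\ge1\quad\text{and}\quad\gamma\,\nu_{A,B}(c)\ge n-|A|-|B|\qquad\text{for all }c\in H.
\]
Then $|H|\le250(\gamma+2)D\log(4n/|H|)$.
\end{lemma}

\begin{proof}
Put $h=|H|$, $\nu=\nu_{A,B}$ and $M=2(\gamma+2)D$. Fix a linear order $\prec$ on $H$ along which $\nu$ is nondecreasing, and let $v$ be its first element. For $c\in H$ and $t\in G$, let
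\[
E_c=A\cap(c-B)\quad\text{and}\quad\|t\|_c=s_{E_c}(t)/\nu(c)\in[0,1].
\]
Each $\|\cdot\|_c$ is symmetric and subadditive. The map $(c,x)\mapsto(x,c-x)$, defined for $c\in H$ and $x\in E_c$, is an injection into $R$.

\head{Step A.} For every $u\in H$, we have $\sum_{c\succ u}\|u-v\|_c\le M$.

\smallskip
Let $t=u-v$. If $x\in E_c$ and $x+t\notin E_c$, then the pair $(x,y)=(x,c-x)\in R$ has $x+t\notin A$ or $y-t\notin B$. At most $D(s_A(t)+s_B(t))$ pairs in $R$ have this property. By \eqref{eq:dual} and the choice of $v$, both $s_A(t)$ and $s_B(t)$ are at most $(\gamma+2)\nu(u)$. Hence $\sum_{c\in H}\nu(c)\|t\|_c\le M\nu(u)$. Since $\nu(c)\ge\nu(u)$ for $c\succ u$, Step A follows.

\head{Step B.} All but at most $2D$ elements $c\in H$ satisfy $\|c-v\|_c\ge\frac12$.

\smallskip
There are $\nu(c)(1-\|c-v\|_c)$ elements $x\in E_c$ with $x+v-c\in E_c$. For each of them, the pair $(x,y)=(x,c-x)\in R$ has $v-y\in A$. Exactly $\nu(v)$ elements $y\in B$ satisfy $v-y\in A$, so at most $D\nu(v)$ pairs in $R$ have this property. Since $\nu(c)\ge\nu(v)$, we obtain $\sum_{c\in H}(1-\|c-v\|_c)\le D$, which gives Step B.

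\medskip
Let $U$ consist of the first $\lceil h/2\rceil$ elements of $H$, and let $V$ consist of those $c\in H\setminus U$ with $\|c-v\|_c\ge\frac12$. By Step B, we have $h\le2|V|+4D+1$. Put $q=24M$, $k=\lfloor|V|/q\rfloor$ and $L=\log(4n/h)\ge2$. We claim that $k\le2L$.

We may assume $k\ge1$. Fix $k$ disjoint subsets of $V$ of size $q$, and form a set $W$ by choosing one element from each, uniformly and independently. Call $c\in W$, respectively $w\in U$, \emph{bad} if
\[
\sum_{u\in W,\;u\prec c}\|u-v\|_c\ge\tfrac14,\qquad\text{respectively}\qquad\sum_{c\in W}\|w-v\|_c\ge\tfrac18.
\]
Each of the $kq$ candidates lies in $W$ with probability $q^{-1}$, and two distinct candidates both do so with probability at most $q^{-2}$. By Step A and Markov's inequality, the expected number of bad elements of $W$ is at most $4q^{-2}\cdot kq\cdot M=k/6$. Since $U$ precedes $V$, the expected number of bad elements of $U$ is likewise at most $8q^{-1}M|U|=|U|/3$. As $\frac16+\frac13=\frac12$, we can fix $W$ so that the two proportions of bad elements add up to at most $\frac12$. Deleting the bad elements leaves sets $W'\subseteq W$ and $U'\subseteq U$ with $|W'|\ge k/2$ and $|U'|\ge h/4$.

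The sums $w+\sum_{c\in I}(c-v)$, with $w\in U'$ and $I\subseteq W'$, are all distinct. Indeed, suppose that $(w,I)$ and $(w',I')$ give the same sum. If $I\ne I'$, then the last element $c$ of $I\triangle I'$ satisfies
\[
\tfrac12\le\|c-v\|_c\le\|w-v\|_c+\|w'-v\|_c+\sum_{u\in W,\;u\prec c}\|u-v\|_c<\tfrac18+\tfrac18+\tfrac14,
\]
which is impossible. So $I=I'$, and then $w=w'$. Therefore $2^{k/2}h/4\le n$, proving the claim.

Finally, since $|V|\le q(k+1)-1$ and $L\ge2$, we have
\[
h\le4qL+2q+4D\le(5q+2D)L\le250(\gamma+2)DL.\qedhere
\]
\end{proof}

For the rest of this section we work in $\Zp$. Let $N(X,Y,Z)$ be the number of solutions of $x+y+z=0$ in $X\times Y\times Z$, and let $T_X(k)=\{t\in\Zp:\,s_X(t)\le k\}$. Pollard's theorem \cite{Po} states that, for every positive integer $\eta\le\min\{|X|,|Y|\}$,
\begin{equation}\label{eq:pollard}
\sum_{u\in\Zp}\min\{\nu_{X,Y}(u),\eta\}\ge\eta\min\{p,\,|X|+|Y|-\eta\}.
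\end{equation}
We need two standard consequences.

\begin{lemma}\label{lem:pollard}
Let $X,Y,Z\subseteq\Zp$, and let $\eta$ and $k$ be positive integers.
\begin{enumerate}
\item[(i)] If $|X|,|Y|,|Z|>\eta$ and $N(X,Y,Z)\le\eta^2$, then $|X|+|Y|+|Z|\le p+2\eta$.
\item[(ii)] If $|X|,|\overline X|>3k$, then $|T_X(k)|<9k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the left side of \eqref{eq:pollard} is at most $\eta(p-|Z|)+\eta^2<\eta p$. Hence $|X|+|Y|-\eta\le p-|Z|+\eta$. For (ii), suppose $T\subseteq T_X(k)$ has size $9k$. Then $N(X,T,-\overline X)=\sum_{t\in T}s_X(t)\le(3k)^2$, and the three sizes add up to $p+9k$. This contradicts (i) with $\eta=3k$.
\end{proof}

For a positive integer $\eta$, call a triple $(X,Y,Z)$ \emph{$\eta$-tight} if
\[
|X|+|Y|+|Z|\ge p-\eta\quad\text{and}\quad N(X,Y,Z)\le\eta^2.
\]
The next result is a removal lemma for tight triples. It resembles the local form of Green's arithmetic removal lemma given by Shao \cite[Corollary 2.5]{Sh}, but we need the error to be small relative to the \emph{smallest} set, however large the other two may be. The proof combines Dyson-type transforms with a standard majority argument.

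\begin{lemma}\label{lem:removal}
Let $K_0=100\cdot120^{30}$, and let $(X,Y,Z)$ be an $\eta$-tight triple with $m:=\min\{|X|,|Y|,|Z|\}\ge K_0\eta$. Then, by deleting at most $m/150$ elements in total, we can obtain sets $X'\subseteq X$, $Y'\subseteq Y$ and $Z'\subseteq Z$ with $N(X',Y',Z')=0$.
\end{lemma}

\begin{proof}
Assume $|Z|=m$. Until the end of Step C we use only the weaker hypothesis $m\ge100\eta$, so that these steps can be iterated. Let $Z^*=\{z\in Z:\,\nu_{X,Y}(-z)\le\eta\}$. By tightness and \eqref{eq:dual},
\begin{equation}\label{eq:Zstar}
|Z^*|\ge m-\eta\ge0.99m\quad\text{and}\quad Z^*-Z^*\subseteq T_X(m+3\eta)\cap T_Y(m+3\eta).
\end{equation}

\head{Step A.} If $s_X(t)<|X|-2\eta$, then $s_Y(t)\le s_X(t)+5\eta$. The same holds after any permutation of $X,Y,Z$.

\smallskip
If $(x,y,z)$ is a solution for the triple $(X\cap(X+t),\,Y\cup(Y-t),\,Z)$, then $(x,y,z)$ or $(x-t,y+t,z)$ is a solution for $(X,Y,Z)$. So the new triple has at most $2\eta^2$ solutions, and its three sets have more than $2\eta$ elements each. Lemma \ref{lem:pollard}(i) gives $p-\eta-s_X(t)+s_Y(t)\le p+4\eta$, as required.

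\head{Step B.} There is $t\ne0$ with $|Z\cap(Z+t)|\ge m/20$.

\smallskip
For this step we may assume $|X|\le|Y|$. Suppose first that $|X|\le6m$. At least $|X|m-\eta^2\ge0.99|X|m$ pairs in $X\times Z$ have their sum in $-\overline Y$, and $|\overline Y|\le|X|+m+\eta\le8m$. By the Cauchy--Schwarz inequality,
\[
\sum_t|X\cap(X+t)|\,|Z\cap(Z+t)|\ge\frac{(0.99|X|m)^2}{8m}\ge0.12|X|^2m.
\]
The term $t=0$ is $|X|m\le0.01|X|^2m$, and $\sum_t|X\cap(X+t)|=|X|^2$. Hence some $t\ne0$ has $|Z\cap(Z+t)|\ge0.11m$.

Suppose now that $|X|>6m$. Lemma \ref{lem:pollard}(i) gives $|\overline X|\ge|Y|+m-2\eta>6m$. By \eqref{eq:Zstar} and Lemma \ref{lem:pollard}(ii), we then have $|Z^*-Z^*|\le|T_X(2m)|<18m$. Hence some $t\ne0$ has $|Z\cap(Z+t)|\ge|Z^*|(|Z^*|-1)/(18m)\ge m/20$.

\head{Step C.} There is $t$ such that $(X\cup(X-t),\,Y,\,Z\cap(Z+t))$ is $6\eta$-tight and
\[
m/20\le|Z\cap(Z+t)|\le3m/4.
\]

Lemma \ref{lem:pollard}(i) implies $m\le p/2$, so the mean of $s_Z$ over $\Zp$, which is $m-m^2/p$, is at least $m/2$. Take $t$ from Step B, and note that it generates $\Zp$. If $s_Z(t)<m/4$, replace $t$ by its first positive multiple at which $s_Z$ is at least $m/4$. By subadditivity, the value there is less than $m/2$. In either case we now have $m/4\le s_Z(t)\le19m/20$.

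We also have $s_Z(t)\le s_X(t)+5\eta$. This is clear if $s_X(t)\ge s_Z(t)$. Otherwise $s_X(t)<19m/20<|X|-2\eta$, and Step A applies. Thus the sizes of the three new sets add up to at least $p-6\eta$. As in Step A, the new triple has at most $2\eta^2$ solutions. This proves Step C.

\medskip
We apply Step C thirty times. After $i\le30$ applications the triple is $6^i\eta$-tight, and its third set is still the smallest, of size at least $20^{-i}m\ge100\cdot6^i\eta$. So each application is legitimate. We end with an $\eta_1$-tight triple $(X_1,Y,Z_1)$, where $\eta_1=6^{30}\eta$, where $Y$ is unchanged, and where $m_1=|Z_1|$ satisfies $100\eta_1\le m_1\le(3/4)^{30}m$.

Let $T=T_Y(m_1+3\eta_1)$. By \eqref{eq:Zstar} for the final triple, $|T|\ge0.99m_1>2\eta$. By Step A for the original triple, each of $s_X(t)$, $s_Y(t)$ and $s_Z(t)$ is at most $m_1+3\eta_1+5\eta\le2m_1$ for every $t\in T$.

Choose $t_1,t_2\in T$ uniformly and independently. Delete those $x\in X$, $y\in Y$ and $z\in Z$ for which the respective event
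\[
x+t_1\notin X,\qquad y+t_2\notin Y,\qquad z-t_1-t_2\notin Z
\]
has probability greater than $\frac14$. Summed over $X$, $Y$ and $Z$, these probabilities total at most $2m_1$, $2m_1$ and $4m_1$ respectively. So at most $32m_1\le32(3/4)^{30}m<m/150$ elements are deleted. If a solution $(x,y,z)$ survived, then $(x+t_1,\,y+t_2,\,z-t_1-t_2)$ would lie in $X\times Y\times Z$ for at least $|T|^2/4>\eta^2$ pairs $(t_1,t_2)$. These solutions are distinct, contradicting tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let
\[
\delta=\frac1{4K_0},\qquad K_1=\delta^{-2},\qquad K_2=270\cdot2^{70},\qquad\kappa=122K_2^2,
\]
and, with $\alpha$ as in Theorem \ref{thm:GR}, let
\[
K=\max\big\{500K_1(K_1+1),\;\;2K_1K_2/\alpha(3\kappa^2),\;\;2000K_1K_2^2+1\big\}.
\]
Write $S=A\rp B$, $a=|A|$, $b=|B|$ and $d=|C|$, and assume without loss of generality that $a\le b$. The hypotheses give
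\begin{equation}\label{eq:basic}
|S|\le2a+b\quad\text{and}\quad p\ge d\ge KD.
\end{equation}
We are free to translate $A$ or $B$, and to dilate both by the same nonzero residue, transforming $R$, $S$ and $C$ accordingly.

There are three cases. In the first, $A$ is large compared with $D$, and we extend a rectifiable part of $A+B$ to the whole by means of $C$. In the other two, $A$ is comparable with $D$, and we distinguish according to the size of $B$.

\head{Case 1:} $a\ge K_1D$.

\smallskip
Let $m=\min\{a,d\}$, so that $D\le\delta^2m$ and $a+b+d\ge p-\delta m$. We first find $C_1\subseteq C$ with
\begin{equation}\label{eq:C1}
|C\setminus C_1|\le\delta^2m\quad\text{and}\quad N(A,B,-C_1)\le\delta^2m^2.
\end{equation}
If $m=a$, we take $C_1=C$, since $N(A,B,-C)\le|R|\le Da$. If $m=d$, let $H=\{c\in C:\,\nu_{A,B}(c)>\delta^2d\}$, and suppose that $|H|>\delta^2d$. Then $|H|\ge2D$. Since $p-a-b\le2d$, Lemma \ref{lem:heavy} applies with $\gamma=2K_1$, and gives
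\[
|H|\le500(K_1+1)D\log(2p/D)\le500(K_1+1)d/K\le\delta^2d,
\]
a contradiction. So $C_1=C\setminus H$ satisfies \eqref{eq:C1}.

Let $\eta=\lceil2\delta m\rceil\le3\delta m$. By \eqref{eq:C1}, the triple $(A,B,-C_1)$ is $\eta$-tight. Its smallest set has size at most $m$ and at least $(1-\delta^2)m\ge K_0\eta$. Lemma \ref{lem:removal} therefore provides $A'\subseteq A$, $B'\subseteq B$ and $C'\subseteq C$, each of size at least $0.99m$, such that $(A'+B')\cap C'=\emptyset$ and
\[
r':=p-|A'|-|B'|-|C'|\le\eta+m/150\le m/100-3.
\]
We have $|A'+B'|\le p-|C'|=|A'|+|B'|+r'$, so $A'$ and $B'$ satisfy the hypotheses of Theorem \ref{thm:Gr}. After a dilation, we obtain intervals $I\supseteq A'$, $J\supseteq B'$ and $Q\supseteq\overline{A'+B'}\supseteq C'$ with
\[
|I|\le|A'|+r'+1,\qquad|J|\le|B'|+r'+1,\qquad|Q|\le p-|A'|-|B'|+1=|C'|+r'+1.
\]

Now let $x$ be any element of $A$, deleted or not. At most $D$ elements of $x+B'$ lie in $C'$, so
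\begin{equation}\label{eq:trap}
|(x+J)\cap Q|\le D+|J\setminus B'|+|Q\setminus C'|\le\tau:=\lfloor3m/100\rfloor.
\end{equation}
Let $J^-$ be the interval obtained from $J$ by removing $\tau$ elements at each end. If $x+y\in Q$ for some $y\in J^-$, then $x+J$ contains $x+y+[-\tau,\tau]$. As $Q$ is an interval of size greater than $\tau$, at least $\tau+1$ of these residues lie in $Q$, contrary to \eqref{eq:trap}. Hence
\[
-J^-+Q\subseteq\overline A.
\]
The left side is an interval other than $\Zp$, so it has $|J|+|Q|-2\tau-1$ elements. Thus $\ell_1(A)\le p-|B'|-|C'|+2\tau+1$. The same argument, using $I$ and the degree bound on $B$, gives $\ell_1(B)\le p-|A'|-|C'|+2\tau+1$. Therefore
\[
\ell_1(A)+\ell_1(B)\le p+r'-|C'|+4\tau+2\le p+0.13m-0.99m<p,
\]
and $A+B$ is rectifiable.

\head{Case 2:} $a<K_1D$ and $b\le K_2a$.

\smallskip
As in the treatment of sets of comparable size in \cite{Ou}, we apply Theorem \ref{thm:GR} to $A\cup B$. We need a bound on its doubling that is independent of $D$. Given $x,x'\in A$, there are at least $b-2D\ge b/3$ elements $y\in B$ with $(x,y),(x',y)\notin R$. Each gives a representation $x-x'=(x+y)-(x'+y)$ in $S-S$. Hence $|A-A|\le3|S|^2/b\le27b$, by \eqref{eq:basic}. Similarly, each $x+y\in A+B$ has at least $a-D\ge2a/3$ representations $(x-x')+(x'+y)$ in $(A-A)+S$. Hence
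\[
|A+B|\le\frac{3|A-A||S|}{2a}\le\frac{122b^2}a\le\kappa a.
\]
Pl\"unnecke's inequality (see \cite[Chapter 6]{TV}) states that $|X+Y|\le\kappa|X|$ implies $|2Y|\le\kappa^2|X|$. It shows that $|2A|$ and $|2B|$ are at most $\kappa^2b$, so $|2(A\cup B)|\le3\kappa^2|A\cup B|$. Moreover, $|A\cup B|\le2K_1K_2D\le\alpha(3\kappa^2)p$ by \eqref{eq:basic}. By Theorem \ref{thm:GR}, there is $g$ with $\ell_g(A)+\ell_g(B)\le p$, as required.

\head{Case 3:} $a<K_1D$ and $b>K_2a$.

\smallskip
We show that $A$ lies in a short progression and that $B$ has a gap long enough to hold it. Arguments of this shape appear in \cite{BLT,Ou} for $a+b\le(1-\varepsilon)p$. Here we have only the following bound on $\overline B$, which comes from $|S|\ge b-D$ and \eqref{eq:basic}:
\begin{equation}\label{eq:room}
p-b\ge d-D\ge(K-1)D>2000K_2^2a.
\end{equation}
For every $x\in A$ we have
\begin{equation}\label{eq:close}
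|(x+B)\setminus S|\le D\quad\text{and}\quad|S\setminus(x+B)|\le|S|-b+D\le2a+D.
\end{equation}
It follows that $A-A\subseteq T_B(2a+2D)\subseteq T_B(3a)$.

Let $k_i=90\cdot2^ia$. The set $T_B(k_0)$ contains the sum of thirty copies of $A-A$. By the Cauchy--Davenport theorem and $a\ge3$, we obtain $|T_B(k_0)|\ge60(a-1)+1\ge40a$. On the other hand $3k_{70}=K_2a$, so Lemma \ref{lem:pollard}(ii) gives $|T_B(k_{70})|<810\cdot2^{70}a$. Since $1.05^{70}>810/40$, there is $i\in[0,69]$ with $|T_B(k_{i+1})|\le2.1|T_B(k_i)|$. Put $k=k_i\le K_2a$ and $T=T_B(k)$. Then $120\le|T|<9k$ and $2T\subseteq T_B(2k)$, whence
\[
|2T|\le2.1|T|\le2.13|T|-3.
\]
Also $|2T|\le\frac34p$, by \eqref{eq:room}. We apply Theorem \ref{thm:CGG}, and dilate so that the resulting progressions $P$ and $P'$ are intervals.

Let $h=2|T|-2$. A translate of $A$ lies in $T\subseteq P$, and $|P|\le1.1|T|+1\le h+1$. So we may assume $0\in A\subseteq[0,h]$. Every integer in $[-h,h]$ is a difference of two elements of $P'\subseteq T_B(2k)$, and therefore
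\[
s_B(t)\le8k\qquad\text{for all }t\in[-2h,2h].
\]

Let $w=2h\le36K_2a$. For $z\in\Zp$, put $W_z=z+[0,w-1]$ and $\beta(z)=|B\cap W_z|$. Then
\[
\sum_z(w-\beta(z))=w(p-b)\quad\text{and}\quad\sum_z\beta(z)(w-\beta(z))=\sum_{0\le j,j'<w}s_B(j'-j)\le8kw^2.
\]
The elements $z$ with $\beta(z)\ge a/4$ thus contribute at most $32kw^2/a$ to the first sum. Hence at least $p-b-32kw/a$ elements $z$ have $\beta(z)<a/4$. By \eqref{eq:close} with $x=0$ we have $|S\setminus B|\le3a$, so at most $12w$ elements $z$ have $|(S\setminus B)\cap W_z|\ge a/4$. Since
\[
32kw/a+12w\le(1152K_2^2+432K_2)a<p-b
\]
by \eqref{eq:room}, there is $z$ with $|S\cap W_z|<a/2$.

If some $y\in B$ belonged to $z+[0,h-1]$, then $y+A$ would lie in $W_z$ and would contain at least $a-D\ge2a/3$ elements of $S$, which is impossible. So $B$ misses $h$ consecutive residues, and $\ell_1(A)+\ell_1(B)\le(h+1)+(p-h)=p+1$. This completes Case 3 and the proof.
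\end{proof}

\begin{remark}
The logarithm in the hypothesis on $|C|$ was used only to obtain \eqref{eq:C1}. Everywhere else the bound $|C|\ge KD$ suffices.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:degD}]
Take $K$ from Theorem \ref{thm:rect}, and suppose that the inequality fails. Then the hypotheses of that theorem hold, so $A+B$ is rectifiable. After a dilation and translations, we may regard $A$ and $B$ as sets of nonnegative integers with $\max A+\max B\le p-1$. The pairs $(\min A,y)$ with $y\in B$, together with the pairs $(x,\max B)$ with $x\in A$, have $|A|+|B|-1$ distinct sums modulo $p$. At most $2D$ of these pairs lie in $R$. Hence $|A\rp B|\ge|A|+|B|-2D-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $|A|\le|B|$. If $|A|\le2$, then one element of $A$ already gives at least $|B|-1\ge|A|+|B|-3$ sums. Otherwise we apply Theorem \ref{thm:degD} with $D=1$, and use $\log(2p)\le2\log p$.
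\end{proof}

\section{Bounds for the number of missing sums}\label{sec:missing}

We now estimate the quantity $\mu_D(G)$ defined in \eqref{eq:mu}, starting with the examples.

\subsection{Lower bounds for $\mu_D(\Zp)$}\label{sub:lower}\hfill\\
The periodic sets $X$ and $Y$ in the next proof, and their matching property, are due to Garc\'ia-Marco and Knauer \cite[Theorem 2.1]{GK}. We truncate these sets so that reduction modulo $p$ creates no new pairs. The truncation costs a number of elements independent of $p$, while each full period gains one element.

\begin{lemma}\label{lem:construction}
Let $k,D\ge1$ be integers, let $q=3^k$, and let $p\ge Dq$ be prime. Then there are nonempty sets $A,B\subseteq\Zp$ and a relation $R\subseteq A\times B$ of degree at most $D$ such that $|\overline{A\rp B}|\ge(k+1)D$ and
\[
|A|+|B|=p+\Big\lceil\frac pq\Big\rceil-(D-1)\frac{q+1}2-\frac{q+3}6.
\]
\end{lemma}

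\begin{proof}
Write each integer $x$ not divisible by $q$ as $x=3^iu$ with $0\le i<k$ and $3\nmid u$, and let $\lambda(x)\in\{1,2\}$ be the residue of $u$ modulo $3$. Define
\[
X=q\Z\cup\{x:\lambda(x)=2\},\qquad Y=-X=q\Z\cup\{x:\lambda(x)=1\},
\]
and let $F=\{0,1,3,\ldots,3^{k-1}\}$. The sets $X$ and $Y$ have period $q$, their union is $\Z$, and their intersection is $q\Z$.

For each $x\in X$ there is exactly one $f\in F$ with $x-f\in Y$. Indeed, if $q\mid x$, then $\lambda(x-3^j)=2$ for all $j<k$, and only $f=0$ works. Otherwise $x=3^iu$ with $i<k$ and $u\equiv2\pmod3$. Then $\lambda(x-3^i)=1$, while $\lambda(x-f)=2$ for every other $f\in F$. Changing signs, we see that for each $y\in Y$ there is exactly one $f\in F$ with $y+f\in X$.

Let $C=F+\{0,q,\ldots,(D-1)q\}$. This set has $(k+1)D$ elements, the largest being $L=(D-1)q+q/3\le p-2$. Let $A$ and $B$ be the reductions modulo $p$ of
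\[
X\cap[L,p-1]\quad\text{and}\quad-(Y\cap[0,p-1]).
\]
They contain $Dq-1$ and $0$ respectively. Let $R$ consist of the pairs in $A\times B$ whose sum is congruent to an element of $C$. Then $A\rp B$ misses at least $(k+1)D$ residues.

If $x\in[L,p-1]$, $y\in[0,p-1]$ and $c\in C$ satisfy $x-y\equiv c\pmod p$, then $x-c$ lies in $[0,p-1]$, so $x-y=c$ holds in $\Z$. By periodicity and the property just proved, each $x\in X$ and each $y\in Y$ takes part in exactly $D$ such integer equations with $(x,y,c)\in X\times Y\times C$. So $R$ has degree at most $D$.

Finally, $|X\cap[0,p-1]|+|Y\cap[0,p-1]|=p+\lceil p/q\rceil$. For $0\le j\le k$, the map $x\mapsto3^j-x$ exchanges the two values of $\lambda$ on $[1,3^j-1]$, so $|X\cap[0,3^j-1]|=(3^j+1)/2$. Hence $|X\cap[0,L-1]|=(D-1)\frac{q+1}2+\frac{q+3}6$, and the formula for $|A|+|B|$ follows.
\end{proof}

To obtain the lower bound in Theorem \ref{thm:mu}, let $k=\lfloor\log_9(p/D)\rfloor$. If $k\ge1$, then $p/q\ge Dq>D(q+1)/2$, so the sets in Lemma \ref{lem:construction} satisfy $|A|+|B|>p$, and $\mu_D(\Zp)\ge(k+1)D$. If $k=0$, we take $A=\{0\}$ and $B=\Zp$, and forbid any $D$ pairs.

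\begin{proof}[Proof of Theorem \ref{thm:counter}]
Deleting elements from $A$ or $B$, and restricting $R$ accordingly, creates no new sums. So in any example we can reduce $|A|+|B|$ to any smaller value that is at least $2$, keeping both sets nonempty.

Lemma \ref{lem:construction} with $D=1$ and $k=3$ gives $|A\rp B|\le p-4$ and $|A|+|B|=p+\lceil p/27\rceil-5$. The last quantity is at least $p$ for $p\ge109$, and at least $p+1$ for $p\ge137$. This proves the first assertion. For the second, let $k=\lfloor\log_9p\rfloor$. We have just seen that $\mu_1(\Zp)\ge k+1$. Hence there is an example with $|A|+|B|=s$ and $|A\rp B|\le p-k-1\le s-4$.
\end{proof}

\begin{remark}
For $p=109$, the construction has $|A|=52$ and $|B|=57$, and the sums $0$, $1$, $3$ and $9$ are missing. Thus $|A\rp B|\le105$, whereas Conjecture \ref{conj} predicts at least $106$.
\end{remark}

\subsection{Upper bound for $\mu_D(G)$}\label{sub:upper}\hfill\\
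We prove the upper bound in Theorem \ref{thm:mu} in the following slightly stronger form.

\begin{theorem}\label{thm:upper}
Let $G$ be an abelian group of order $n$, let $D\in[1,n]$ be an integer, let $A,B\subseteq G$ satisfy $|A|+|B|>n$, and let $R\subseteq A\times B$ have degree at most $D$. Then every nonempty $C\subseteq\overline{A\rp B}$ satisfies $|C|\le500\,D\log(4n/|C|)$. In particular, $\mu_D(G)\le500\,D\log(2n/D)$.
\end{theorem}

\begin{proof}
Since $|A|+|B|>n$, every element of $G$ has a representation in $A+B$. So Lemma \ref{lem:heavy} applies with $H=C$ and $\gamma=0$, and gives the first claim. If $|C|\ge2D$, then $\log(4n/|C|)\le\log(2n/D)$. Otherwise $|C|<2D\le2D\log(2n/D)$. In both cases the second claim follows.
\end{proof}

\subsection{Induced subgraphs of Haar graphs and Cayley graphs}\label{sub:graphs}\hfill\\
It remains to restate Theorem \ref{thm:upper} in terms of graphs.

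\begin{proof}[Proof of Corollary \ref{cor:graph}]
A set of more than $n$ vertices in the Haar graph of $C$ consists of two sets $A,B\subseteq G$ with $|A|+|B|>n$. Let $R$ be the set of edges between them, and let $D$ be its maximum degree. Then $D\ge1$, since $A+B=G$, and $C\subseteq\overline{A\rp B}$. Theorem \ref{thm:upper} gives $d\le500\,D\log(4n/d)$. For a set $U$ of more than $n/2$ vertices in the Cayley graph with connection set $C$, we argue in the same way with $A=U$ and $B=-U$.
\end{proof}

\begin{remark}
For Haar graphs the bound is sharp up to the constant. Reducing the sets $X$, $-Y$ and $C$ from the proof of Lemma \ref{lem:construction} modulo $n=3^kD$ gives a graph of degree $d=(k+1)D$ in which $n+D$ vertices induce maximum degree $D$, and here $\log(4n/d)$ has order $k$. For Cayley graphs of abelian groups, Potechin and Tsang \cite{PT} deduced from Huang's theorem a lower bound of order $\sqrt d$. Corollary \ref{cor:graph} is stronger once $d$ exceeds a large constant multiple of $\log^2n$.
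\end{remark}

\end{document}
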